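# Benign overfitting in label propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label propagation predicts on a partially labeled graph by extending the observed labels harmonically, so it fits every label exactly, noise included. Its known rates of convergence assume noiseless labels, and its known consistency under noise assumes that almost every vertex is labeled. We determine its worst-vertex risk under noise, up to constant factors, on every finite connected weighted graph with independently sampled labels. The risk equals that of a Laplacian ridge smoother in which the leverage of each vertex matches its probability of being labeled. One number computed from this smoother decides whether the noise is damped, and when that number is small the two predictors are close. For random geometric graphs we obtain the exact order of the risk down to the connectivity scale. We also find when the method is minimax optimal, and identify its continuum limit at the critical labeling rate.

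## 1 Introduction

### 1.1 Motivation and our contribution

Label propagation, also called Laplace learning (Zhu et al., 2003), is a standard method of semi-supervised learning. It returns the function on a graph that agrees with the observed labels and is harmonic at all other vertices. With noisy labels it therefore interpolates the noise. Belkin et al. (2018) discussed it informally as an interpolating rule that might generalize nevertheless.

When it does so has remained open, even for random geometric graphs. Du et al. (2017) proved consistency when the unlabeled points are a vanishing fraction of the data, and conjectured that it may fail when they dominate. Calder et al. (2020) treated low labeling rates without noise. For labeling rate $\beta$ and connection radius $\varepsilon$, they showed that the solution degenerates if $\beta\ll\varepsilon^2$, and is consistent if $\beta\gg\varepsilon^2$ and labeled neighborhoods contain many labels. They raised the extension to noisy labels and to sparser graphs as problems, and their results leave the case $\beta\asymp\varepsilon^2$ undecided.

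We answer the question on all graphs at once. To each graph and each choice of labeling probabilities we attach a deterministic ridge smoother, and we prove that label propagation has the same risk up to constants. No geometry, transience, degree bound or reversibility is assumed. For a random geometric graph with $n$ vertices in dimension $d\ge2$, the resulting risk over Lipschitz targets is of order
$$
\min\Big(1,\frac{\varepsilon^2}{\beta}\Big)+\frac{\psi_d(\beta)}{n\varepsilon^d},
\qquad
\psi_d(\beta)=\begin{cases}1,&d=2,\\ \sqrt\beta,&d=3,\\ \beta\log(1/\beta),&d=4,\\ \beta,&d\ge5.\end{cases}
\tag{1}
$$

Section 2 sets up the problem and Section 3 introduces the smoother. Section 4 states the results for general graphs, Section 5 shows that their assumption can always be met, and Section 6 proves the lemmas behind them. Sections 7 and 8 treat geometric graphs. Section 9 compares the results with earlier ones, and Section 10 concludes.

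### 1.2 Related work

The relevant literature falls into three groups.

The first studies graph-based learning. In addition to the papers above, Nadler et al. (2009) showed that label propagation degenerates when the number of labels stays fixed. Green et al. (2021) obtained rates for noisy regression with an explicit Laplacian penalty.

The second studies minimum norm interpolation in linear models. The idea that an interpolator behaves like ridge regression with a self-induced penalty comes from this work; see Bartlett et al. (2020), Dereziński et al. (2020) and the survey of Bartlett et al. (2021).

The third studies random walks and diffusions among traps. That many small absorbing sets act like a killing rate is classical in the continuum (Kac, 1974; Cioranescu and Murat, 1982; Baxter et al., 1986). Pemantle and Volkov (1997) compared permanent and resampled traps for Markov chains. Our calibration of the penalty is a version of the coherent potential approximation from physics (Soven, 1967).

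## 2 Label propagation setup

### 2.1 Graph model

Let $\mathcal V$ be a set of $n$ vertices with weights $w(x,y)\ge0$ and $w(x,x)=0$. The graph is strongly connected and may be directed. Let $D$ be the diagonal matrix of the degrees $\deg(x)=\sum_yw(x,y)$, and put
$$P(x,y)=w(x,y)/\deg(x),\qquad L=D(I-P).$$
We write $(X_t)$ for the random walk with transition matrix $P$. The symbols $\mathbb P_x,\mathbb E_x$ indicate that it starts at $x$, and they also average over all other randomness.

### 2.2 Response model

Each vertex $x$ belongs to the labeled set $S$ independently with probability $\beta_x\in[0,1/2]$. The *weight* of a set $U$ is $\beta(U)=\sum_{x\in U}\beta_x$. We assume that the expected number of labels $m=\beta(\mathcal V)$ exceeds $1$.

For $x\in S$ we observe $Y_x=f(x)+\xi_x$. The $\xi_x$ are centered with variance $\sigma^2$, independent of each other and of $S$. To describe the target, fix any pseudometric $\rho\le1$ on $\mathcal V$ and let
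$$\mathcal F=\{f:\ |f|\le1,\ |f(x)-f(y)|\le\rho(x,y)\text{ for all }x,y\}.$$

### 2.3 Learning procedure

The prediction $\hat u$ equals $Y$ on $S$ and satisfies $L\hat u=0$ outside $S$. If $S$ is empty we set $\hat u=0$. With $T=\inf\{t\ge0:X_t\in S\}$, this means
$$\hat u=HY,\qquad H(x,y)=\mathbb P_x(T<\infty,\ X_T=y\mid S).$$

### 2.4 Excess risk and its decomposition

We evaluate the prediction at unlabeled vertices:
$$R=\max_x\sup_{f\in\mathcal F}\mathbb E\big[(\hat u(x)-f(x))^2\mid x\notin S\big].$$
The bias and variance terms are
$$B=\max_x\sup_{f\in\mathcal F}\mathbb E\big[(Hf(x)-f(x))^2\mid x\notin S\big],$$
$$V=\max_xV(x),\qquad V(x)=\mathbb E\Big[\sum_yH(x,y)^2\,\Big|\,x\notin S\Big].$$
Since $\hat u$ is linear in $Y$,
$$\max(B,\sigma^2V)\le R\le B+\sigma^2V.\tag{2}$$
We also use the noiseless mean absolute error
$$A=\max_x\sup_{f\in\mathcal F}\mathbb E\big[|Hf(x)-f(x)|\mid x\notin S\big].$$

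## 3 Hard constraints as an implicit ridge penalty

### 3.1 Two extreme graphs

On a cycle, the prediction at $x$ combines at most two labels. Thus $\sum_yH(x,y)^2\ge1/2$ whenever $S\neq\emptyset$, and the noise is not damped. On the complete graph, the prediction at every unlabeled vertex is the average of all labels. The noise is fitted by spikes that are one vertex wide, and its effect elsewhere is of order $1/m$.

In the second example the walk keeps finding new vertices, and each one stops it with a fresh probability $\beta_x$. This resembles a walk that is killed at a fixed rate, and killed walks compute ridge regression.

### 3.2 The ridge smoother

Let $\Lambda=\operatorname{diag}(\lambda_x)$ be nonnegative and nonzero, and define
$$K=(L+\Lambda)^{-1}\Lambda .$$
For symmetric weights, $Kf$ minimizes $\sum_x\lambda_x(u(x)-f(x))^2+u^\top Lu$. The entry $K(x,x)$ is the *leverage* of $x$.

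Put $\kappa_x=\lambda_x/(\lambda_x+\deg x)$. At each time $t\ge0$ toss a coin that kills the walk with probability $\kappa_{X_t}$, and let $\tau$ be the time of the first kill. Conditioning on the first toss shows that $K(x,y)=\mathbb P_x(X_\tau=y)$. We let the path continue after $\tau$, so the coins do not affect its law.

A killing coin is tossed at every visit, whereas membership in $S$ is decided only once. We should therefore match $\beta_y$ with the total probability of being killed at $y$ after reaching it. That probability is the leverage of $y$.

### 3.3 Additional notation

Let $T_y=\inf\{t\ge0:X_t=y\}$, and define the visited sets
$$U(t)=\{X_0,\dots,X_t\},\qquad U_y=\{X_t:t<T_y\}.$$
Put $q(x,y)=\mathbb P_x(T_y\le\tau)$ and $\|g\|_\beta^2=\sum_y\beta_yg(y)^2$. Our bounds involve two deterministic quantities:
$$\eta=\max_x\sum_{y\ne x}\beta_y\,q(x,y)^2,\qquad b=\max_x\sum_yK(x,y)\rho(x,y).$$

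## 4 Main results

We use one assumption, with a parameter $\ell\ge1$.

> *MatchLev*$(\ell)$: $\quad\beta_x/\ell\le K(x,x)\le\beta_x$ for every $x$.

This restricts the choice of $\Lambda$ but not the graph: by Lemma 3, there is always a unique $\Lambda$ that satisfies *MatchLev*$(1)$. For that choice, $\sigma^2\eta$ is the largest noise variance of the linear estimates $\sum_{y\in S\setminus\{x\}}K(x,y)Y_y/\beta_y$, and $b$ is the largest bias of $K$ over $\mathcal F$. Allowing $\ell>1$ lets us use explicit penalties in applications.

**Theorem 1.** *Under MatchLev$(\ell)$, there is a constant $c$ depending only on $\ell$ such that*
$$\eta/c\le V\le c\eta,\qquad b/c\le A\le c\big(b+e^{-1/(16\eta)}\big),$$
$$(b^2+\sigma^2\eta)/c\le R\le c\big(b^2+(1+\sigma^2)\eta\big).$$

**Proof.** Lemmas 6 and 7 give the bounds on $V$ and $A$. Jensen's inequality and Lemma 8 give $A^2\le B\le A^2+4V$. Combine these with (2) and $e^{-1/(8\eta)}\le8\eta$. ∎

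Along any sequence of graphs, the noise is therefore damped if and only if $\eta\to0$. For fixed $\sigma>0$, the risk is of order $b^2+\eta$.

The same condition decides whether label propagation is close to a deterministic predictor. Define the leave-one-out ridge fit
$$\bar f(x)=\frac{1}{1-K(x,x)}\sum_{y\ne x}K(x,y)f(y).$$

**Theorem 2.** *Assume MatchLev$(\ell)$ and $\delta:=\sqrt\eta+\ell-1\le1$. There is an absolute constant $c$ such that, for every $x$ and every $f$ with $|f|\le1$,*
$$\mathbb E\big[(\hat u(x)-\bar f(x))^2\mid x\notin S\big]\le c\big(\delta\log(e/\delta)+\sigma^2\eta\big).$$
*Conversely, there are a vertex $x$ and a function $f:\mathcal V\to\{-1,1\}$ with $\operatorname{Var}(Hf(x)\mid x\notin S)\ge\eta/c$.*

For $\ell=1$ the condition $\delta\le1$ holds automatically, by (3) below.

**Proof.** If $x\in S$, then $H(x,y)=0$ for $y\ne x$. Hence
$$\mathbb E[\hat u(x)\mid x\notin S]=\frac1{1-\beta_x}\sum_{y\ne x}\mathbb EH(x,y)\,f(y).$$
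By Lemma 9 and $|\beta_x-K(x,x)|\le\delta$, this is within $c\sqrt{\delta\log(e/\delta)}$ of $\bar f(x)$. By Lemma 8, the conditional variance of $\hat u(x)$ is at most $(4+\sigma^2)V$. Since $V\le c\eta$ and $\eta\le\delta$, the first claim follows. The converse follows from Lemmas 7 and 8. ∎

## 5 Matching leverages to labeling probabilities

### 5.1 The assumption can always be satisfied

**Lemma 3.** *There is a unique $\Lambda$ with $K(x,x)=\beta_x$ for all $x$.*

**Proof.** Any solution has $\lambda_x>0$ exactly on $\mathcal I=\{x:\beta_x>0\}$. Note that $|\mathcal I|\ge3$, because $m>1$. Write $\lambda_x=e^{\theta_x}$ for $x\in\mathcal I$. Expansion in principal minors gives
$$\det(L+\Lambda)=\sum_{J\subseteq\mathcal I}\det(L_{\mathcal V\setminus J})\exp\Big(\sum_{x\in J}\theta_x\Big).$$
The coefficient of $J=\emptyset$ is zero. All other coefficients are positive, because proper principal submatrices of $P$ have spectral radius below $1$. The indicators of the nonempty sets $J$ affinely span $\mathbb R^{\mathcal I}$, so
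$$\Phi(\theta)=\log\det(L+\Lambda)-\sum_{x\in\mathcal I}\beta_x\theta_x$$
is strictly convex.

For every $\theta\ne0$ we have $\max_{J\ne\emptyset}\sum_{x\in J}\theta_x>\sum_x\beta_x\theta_x$. If $\theta$ has positive coordinates, take $J$ to be the set of them. Otherwise take a single largest coordinate and use $m>1$. By homogeneity, $\Phi(\theta)\to\infty$ as $|\theta|\to\infty$. Thus $\Phi$ has exactly one critical point, and $\partial\Phi/\partial\theta_x=K(x,x)-\beta_x$. ∎

On an undirected vertex-transitive graph with constant $\beta$, uniqueness forces $\Lambda=\lambda I$. If $\nu_1,\dots,\nu_n$ are the eigenvalues of $L$, then
$$\sum_i\frac{\lambda}{\lambda+\nu_i}=m,\qquad \eta=\frac1m\sum_i\Big(\frac{\lambda}{\lambda+\nu_i}\Big)^2-\beta .$$
The first equation says that the effective dimension of the smoother equals the expected number of labels.

### 5.2 Consequences of the assumption

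**Lemma 4.** *Under MatchLev$(\ell)$, for all vertices $z,y$ and all sets $U$,*
$$K(z,y)\le\beta_yq(z,y)\le\ell K(z,y),\qquad 1\le\mathbb E_z\,\beta(U(\tau))=\sum_y\beta_yq(z,y)\le\ell,\tag{3}$$
$$\sum_{y\in U\setminus\{z\}}\beta_yq(z,y)\le\sqrt{\eta\,\beta(U)},\tag{4}$$
$$m\ge\frac1{4\eta},\qquad 0\le K(z,z)-\kappa_z\le\sqrt\eta .\tag{5}$$

**Proof.** The Markov property at $T_y$ gives $K(z,y)=q(z,y)K(y,y)$. The rows of $K$ sum to one, so (3) follows. Inequality (4) is Cauchy–Schwarz.

Taking $U=\mathcal V$ in (4) gives $1/2\le1-\beta_z\le\sqrt{\eta m}$. Finally,
$$K(z,z)-\kappa_z=(1-\kappa_z)\sum_{y\ne z}P(z,y)K(y,z),$$
and $K(y,z)\le\sqrt{\eta\beta_z}$ for $y\ne z$ by (3) and (4). ∎

## 6 Structure of the proof

Throughout this section we assume *MatchLev*$(\ell)$. For the upper bounds we restart the killed walk until it meets a label. For the lower bounds we reverse the roles and restart at a label.

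### 6.1 Upper bounds

Cut the path into blocks at times $0=\tau_0\le\tau_1\le\cdots$. At time $\tau_j$ start a fresh sequence of killing coins, and let $\tau_{j+1}$ be its first kill. Given the past, each block is a killed walk started at $X_{\tau_j}$. Since $\kappa\le1/2$, we have $\tau_j\to\infty$.

The danger is that successive blocks retrace the same vertices and so have no chance of finding a label. Inequality (4) prevents this until the visited weight is of order $1/\eta$. Set
$$M=\frac1{16\eta},\qquad\gamma=\frac{1-e^{-1/16}}{128\ell^2},\qquad\omega_j=e^{-\beta(U(\tau_j))/2}\,\mathbf 1\{\beta(U(\tau_j))\le M\}.$$

**Lemma 5 (Each block finds new vertices).** *For all $x$ and $j$, $\ \mathbb E_x\omega_j\le(1-\gamma)^j$.*

**Proof.** Condition on the first $j$ blocks, and suppose that $\beta(U(\tau_j))\le M$. Put $z=X_{\tau_j}$ and $\Delta=\beta(U(\tau_{j+1}))-\beta(U(\tau_j))$. By (3) and (4),
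$$\mathbb E\Delta=\sum_{y\notin U(\tau_j)}\beta_yq(z,y)\ge1-\beta_z-\sqrt{\eta M}\ge\frac14 .$$
Ordering pairs of vertices by first visit, and applying the Markov property and (3), gives
$$\mathbb E\Delta^2\le\mathbb E_z\,\beta(U(\tau))^2\le2\sum_y\beta_yq(z,y)\sum_{y'}\beta_{y'}q(y,y')\le2\ell^2 .$$
Thus $1/4\le1/8+\sqrt{2\ell^2\,\mathbb P(\Delta>1/8)}$, so $\mathbb P(\Delta>1/8)\ge1/(128\ell^2)$. It follows that $\mathbb Ee^{-\Delta/2}\le1-\gamma$. Since $\omega_{j+1}\le\omega_je^{-\Delta/2}$, induction finishes the proof. ∎

**Lemma 6 (Upper bounds).** *We have $V\le(2\gamma^{-2}+64)\eta$ and $A\le2(1+\ell)b/\gamma+2e^{-M}$.*

**Proof.** Fix $x$. Call the walk *good* if $T<\infty$ and the vertices visited before time $T$ have weight at most $M$. By (5), $m>M$, so there is a first set $U(t)$ of weight above $M$. If the walk is not good, that set contains no label. This has probability at most $e^{-M}$.

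*Variance.* Take two independent walks from $x$ with the same set $S$. Then $(1-\beta_x)V(x)$ is the probability that both stop at the same label $y\ne x$. Given the two paths, they both stop at $y$ with probability
$$\beta_y\prod_{z\in U_y\cup U'_y}(1-\beta_z)\le\beta_y\,e^{-\beta(U_y)/2}e^{-\beta(U'_y)/2}.$$
Put $r(x)=0$ and $r(y)=\mathbb E_x[e^{-\beta(U_y)/2};\,\beta(U_y)\le M]$ for $y\ne x$. Then
$$V(x)/2\le\|r\|_\beta^2+2e^{-M}.$$
If $\tau_j<T_y\le\tau_{j+1}$, then $U(\tau_j)\subseteq U_y$ and $X_{\tau_j}\ne y$. Therefore
$$r(y)\le\sum_j\mathbb E_x\big[\omega_j\,q(X_{\tau_j},y)\,\mathbf 1\{X_{\tau_j}\ne y\}\big].$$
Minkowski's inequality and Lemma 5 give $\|r\|_\beta\le\sqrt\eta/\gamma$. Also $e^{-M}\le16\eta$, which proves the bound on $V$.

*Absolute error.* For $f\in\mathcal F$,
$$\mathbb E|Hf(x)-f(x)|\le\mathbb E_x[\rho(x,X_T);\text{ good}]+e^{-M}.$$
Let $E_j$ be the event that $U(\tau_j)$ contains no label and has weight at most $M$. Then $\mathbb P_x(E_j)\le\mathbb E_x\omega_j$. For a good walk, $E_j$ holds whenever $\tau_j<T$. The triangle inequality gives
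$$\rho(x,X_T)\le\sum_j\mathbf 1_{E_j}\Big(\rho(X_{\tau_j},X_{\tau_{j+1}})+\sum_{y\in S\cap U(\tau_{j+1})\setminus U(\tau_j)}\rho(X_{\tau_j},y)\Big).$$
Given the first $j$ blocks, $E_j$ is independent of the next block and of the labels outside $U(\tau_j)$. By (3), the expression in parentheses has conditional mean at most $b+\ell b$. Sum over $j$ using Lemma 5. Conditioning on $x\notin S$ costs at most a factor of $2$. ∎

### 6.2 Lower bounds

**Lemma 7 (Lower bounds).** *We have $\eta\le e^{4\ell}V$ and $b\le2e^{2\ell}A$.*

**Proof.** Fix $x$, and let $\zeta$ be the hitting time of $S\setminus\{x\}$. Since $1-s\ge e^{-2s}$ on $[0,1/2]$, Jensen's inequality and (3) give
$$\mathbb P_x(\tau<\zeta)\ge\mathbb E_xe^{-2\beta(U(\tau))}\ge e^{-2\ell}.\tag{6}$$
Put $p(x)=0$ and $p(y)=\mathbb P_x(T_y\le\zeta)$ for $y\ne x$. The event $\{T_y\le\zeta\}$ does not depend on whether $y\in S$, so
$$\mathbb E[H(x,y)\mid x\notin S]=\mathbb P_x(\zeta<\infty,\,X_\zeta=y)=\beta_yp(y).$$
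As $H(x,y)$ vanishes unless $y\in S$, Cauchy–Schwarz gives
$$\big(\mathbb E[H(x,y)\mid x\notin S]\big)^2\le\beta_y\,\mathbb E[H(x,y)^2\mid x\notin S].\tag{7}$$
Hence $\|p\|_\beta^2\le V$. For $y\ne x$, the Markov property at $\zeta$ gives
$$q(x,y)\le p(y)+\mathbb E_x\big[q(X_\zeta,y);\ \zeta\le\tau,\ X_\zeta\ne y\big].$$
Take norms, apply (6) and maximize over $x$. We get $\sqrt\eta\le\sqrt V+(1-e^{-2\ell})\sqrt\eta$, which is the first claim.

For the second claim, the target $f=\rho(x,\cdot)\in\mathcal F$ shows that
$$\mathbb E_x[\rho(x,X_\zeta);\,\zeta<\infty]=\sum_y\beta_yp(y)\rho(x,y)\le A.$$
For $y\ne x$ we have $\mathbb P_x(X_\tau=y,\,\tau<\zeta)\le p(y)K(y,y)\le\beta_yp(y)$. Thus $\mathbb E_x[\rho(x,X_\tau);\,\tau<\zeta]\le A$. On the complementary event, the triangle inequality and the Markov property at $\zeta$ give
$$\mathbb E_x[\rho(x,X_\tau);\,\zeta\le\tau]\le A+(1-e^{-2\ell})b.$$
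Add the two bounds and maximize over $x$. ∎

### 6.3 Connecting the two predictors

**Lemma 8 (Fluctuations caused by the labeled set).** *Fix $x$. If $|f|\le1$, then $\operatorname{Var}(Hf(x)\mid x\notin S)\le4V(x)$. For some $f:\mathcal V\to\{-1,1\}$, this variance is at least $V(x)/2$.*

**Proof.** All expectations are conditional on $x\notin S$, and a subscript on $H$ indicates the labeled set. The Markov property at $T_y$ gives
$$H_{S\cup\{y\}}f(x)-H_{S\setminus\{y\}}f(x)=H_{S\cup\{y\}}(x,y)\,\big(f(y)-H_{S\setminus\{y\}}f(y)\big).$$
By the Efron–Stein inequality, the variance is at most $4\sum_{y\ne x}\beta_y\,\mathbb EH_{S\cup\{y\}}(x,y)^2=4V(x)$.

The average of the variance over independent uniform signs $f(y)$ equals $\sum_y\operatorname{Var}H(x,y)$. By (7) this is at least $V(x)/2$. ∎

**Lemma 9 (The mean of the predictor).** *If $\delta=\sqrt\eta+\ell-1\le1$, then for an absolute constant $c$ and every $x$,*
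$$\sum_y|\mathbb EH(x,y)-K(x,y)|\le c\sqrt{\delta\log(e/\delta)}.$$

The proof is in Appendix A. It compares, along a fixed path, the probability of surviving the killing coins with the probability of avoiding all labels.

## 7 Random geometric graphs and the effect of unlabeled data

### 7.1 The order of the risk

> *GeomGraph*: The set $\mathcal X$ is a connected finite union of bi-Lipschitz images of $[0,1]^d$ in a Euclidean space, with $d\ge2$ and diameter at most $1$. The vertices are $n$ independent draws from a measure $\mu$ whose density with respect to $d$-dimensional Hausdorff measure on $\mathcal X$ lies between two positive constants. For $x\ne y$, $w(x,y)=\varphi(|x-y|/\varepsilon)$. Here $\varphi$ is bounded, nonincreasing, at least $1$ on $[0,1]$, and zero on $[2,\infty)$.

Up to scaling, this covers bounded connected Lipschitz domains and compact connected smooth manifolds. We take $\rho(x,y)=|x-y|$, and all risks are conditional on the vertices. Constants, including those hidden in $\lesssim$ and $\asymp$, may depend on $\mathcal X,\mu,\varphi$. Put
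$$k=n\varepsilon^d,\qquad v(t)=\min(kt^{d/2},n).$$
The following estimates are proved in Appendix B.

**Lemma 10.** *Assume GeomGraph. There is a constant $c$ such that, if $k\ge c\log n$ and $\varepsilon\le1/c$, the following hold with probability at least $1-n^{-2}$. The graph is connected, all degrees are $\asymp k$, and every ball of radius $r\ge\varepsilon$ contains $\lesssim nr^d$ vertices. For all $x,y$ and $t\ge1$,*
$$P^t(x,y)\lesssim\frac1{v(t)},\qquad\mathbb E_x|X_t-x|\lesssim\varepsilon\sqrt t,\qquad P^{2t}(x,x)\gtrsim\frac1{v(t)}.$$

**Theorem 11.** *Assume GeomGraph and $\beta_x\equiv\beta$, and put $h=\min(1,\varepsilon/\sqrt\beta)$. There is a constant $c$ such that, if $k\ge c\log n$, $\varepsilon\le1/c$ and $m\ge c$, then with probability at least $1-n^{-2}$,*
$$A\asymp h,\qquad V\asymp\frac{\psi_d(\beta)}k+\frac1m .$$
*On the same event, for each fixed $\sigma>0$, the risk $R$ has the order given in (1).*

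**Proof.** Work on the event of Lemma 10. Choose $\Lambda$ so that $\kappa_x\equiv\kappa=\beta/2$. Then
$$K=\kappa I+K_1,\qquad K_1=\kappa\sum_{t\ge1}(1-\kappa)^tP^t.$$

*Leverages.* Since $d\ge2$,
$$\frac{K_1(x,x)}\kappa\lesssim\sum_{t\ge1}(1-\kappa)^t\Big(\frac1{kt}+\frac1n\Big)\le\frac{\log n}k+\frac2m .$$
For large $c$ this gives $K_1(x,x)\le\kappa$, so *MatchLev*$(2)$ holds.

*The quantity $\eta$.* The walk is reversible and the degrees are comparable, so $K_1(x,y)\asymp K_1(y,x)$. By Lemma 10,
$$\sum_yK_1(x,y)^2\asymp(K_1^2)(x,x)=\kappa^2\sum_{t\ge2}(t-1)(1-\kappa)^tP^t(x,x)\asymp\frac{\beta\,\psi_d(\beta)}k+\frac1n .$$
Even values of $t$ suffice for the lower bound. Removing the term $y=x$ changes the left side by at most a constant factor, because
$$K_1(x,x)\le\max_{y\ne x}K(y,x)\lesssim\max_{y\ne x}K(x,y).$$
By (3), $\eta\asymp\beta^{-1}\max_x\sum_{y\ne x}K(x,y)^2\asymp\psi_d(\beta)/k+1/m$.

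*The quantity $b$.* Here $\tau$ is geometric and independent of the path. Hence $b\lesssim\min(1,\varepsilon\,\mathbb E\sqrt\tau)\lesssim h$.

For the lower bound, fix a small constant $\theta$, take $c\ge1/\theta$, and put $r=\min(h,\theta)\ge\varepsilon$. If $t\ge1/(\theta^2\beta)$, then $v(t)\ge n(r/\theta)^d$. Consequently $\mathbb P_x(|X_t-x|\le r)\lesssim\theta^d$, and this probability is at most $1/2$ for small $\theta$. Since $\mathbb P(\tau\ge1/(\theta^2\beta))\gtrsim1$, we get $b\gtrsim r\gtrsim h$.

*Conclusion.* We have $\eta\lesssim1/k+1/m$ and $k\ge c\log n$. For large $c$ this implies $e^{-1/(16\eta)}\lesssim1/m$. Moreover $1/m\le h^2\le h$, because $n\varepsilon^2\ge k\ge1$. Theorem 1 now gives all three claims. ∎

### 7.2 Dependence on the amount of unlabeled data

Call $\varepsilon$ *admissible* if it satisfies the conditions of Theorem 11. The classical minimax rate for estimating a Lipschitz function at a point from $m$ noisy labels is $m^{-2/(d+2)}$ (Stone, 1980).

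**Corollary 12.** *In the setting of Theorem 11, fix $\sigma>0$ and let $m\to\infty$.*

1. *$R\to0$ if and only if $\beta/\varepsilon^2\to\infty$. Some admissible $\varepsilon$ achieves this if and only if $m\gg n^{1-2/d}(\log n)^{2/d}$.*

2. *With $\chi=\psi_d(\beta)\beta^{1-d/2}$, the best order of $R$ over admissible $\varepsilon$ is*
$$\min\Big\{1,\ \Big(\frac\chi m\Big)^{2/(d+2)}+\frac{n^{1-2/d}(\log n)^{2/d}}m\Big\}.$$

3. *This is the minimax rate exactly under the following conditions.*

| Dimension | Condition |
|---|---|
| $d=2$ | $\log n=O(\sqrt m)$ |
| $d=3$ | $n\log^2n=O(m^{9/5})$ |
| $d\ge4$ | $n=O(m)$ |

**Proof.** The second term of (1) is at most $1/k\to0$, and the smallest admissible radius is $\varepsilon_0\asymp(\log n/n)^{1/d}$. This gives the first claim.

The terms $\varepsilon^2/\beta$ and $\psi_d(\beta)/k$ are equal at $\varepsilon_1=(\beta\psi_d(\beta)/n)^{1/(d+2)}$. The best order is therefore $\min\{1,\max(\varepsilon_0,\varepsilon_1)^2/\beta\}$, which gives the second claim.

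For the third, note that $\chi=1$ for $d\le3$, $\chi=\log(1/\beta)$ for $d=4$, and $\chi=\beta^{2-d/2}$ for $d\ge5$. ∎

Noise thus leaves the threshold for consistency unchanged. In dimensions two and three, exact interpolation can be optimal even when almost all vertices are unlabeled. From dimension four on, an unbounded ratio $n/m$ rules out the minimax rate at every admissible radius.

## 8 The critical labeling rate

When $\beta\asymp\varepsilon^2$, the hard constraints turn into a soft fidelity term. Assume *GeomGraph* together with the following.

> *CritRate*: The set $\mathcal X$ is the closure of a connected Lipschitz domain $\Omega\subset\mathbb R^d$. The density $g$ of $\mu$ and the target $f$ are continuous on $\mathcal X$, with $|f|\le1$, and $\varphi$ is continuous at $0$. The labeling probabilities are $\beta_x=\alpha(x)\varepsilon^2$, where $\alpha\ge0$ is bounded, continuous almost everywhere, and has positive integral. As $n\to\infty$, we have $\varepsilon\to0$, with $k\gg(\log n)^{3/2}$ if $d=2$ and $k\gg\log n$ if $d\ge3$.

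Labels confined to a smooth subdomain are a special case. Put $c_\varphi=\int\varphi(|z|)\,dz$ and $s_\varphi=\int\varphi(|z|)z_1^2\,dz$. We use two results from García Trillos and Slepčev (2018), which hold almost surely under these assumptions.

**(G1)** There are maps $\Pi_n:\Omega\to\mathcal V$ that push $\mu$ forward to the empirical measure and satisfy $\|\Pi_n-\mathrm{Id}\|_\infty=o(\varepsilon)$.

**(G2)** Say that $u_n\to u$ if $u_n\circ\Pi_n\to u$ in $L^2(\mu)$. For this convergence, the energies
$$\mathcal E_n(u)=\frac1{n^2\varepsilon^{d+2}}\sum_{x,y}w(x,y)(u(x)-u(y))^2$$
$\Gamma$-converge to $s_\varphi\int_\Omega|\nabla u|^2g^2$, taken to be infinite outside $H^1(\Omega)$. Every sequence with bounded norms and bounded energies has a convergent subsequence.

**Theorem 13.** *Assume GeomGraph and CritRate, and fix $\sigma\ge0$. Let $u_*$ be the unique minimizer over $H^1(\Omega)$ of*
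$$J(u)=\frac{s_\varphi}2\int_\Omega|\nabla u|^2g^2+c_\varphi\int_\Omega\alpha\,(u-f)^2g^2 .$$
*For almost every sequence of vertices, $\mathbb E\|\hat u\circ\Pi_n-u_*\|_{L^2(\mu)}^2\to0$. The expectation is over the labeled set and the noise.*

The proof, in Appendix C, verifies *MatchLev*$(1+o(1))$ and $\eta\to0$. Theorem 2 then reduces the claim to the convergence of the ridge fit.

## 9 Comparison to other works

In the first group of Section 1.2, the closest result with noise is that of Du et al. (2017). It gives consistency without a rate when the number of unlabeled points is $o(m\varepsilon^d)$. Corollary 12 gives the exact condition in the regime where unlabeled points are the majority. In particular, $n/m\to\infty$ does not by itself destroy consistency.

Calder et al. (2020) prove noiseless consistency when $\beta\gg\varepsilon^2$ and $n\beta\varepsilon^d\gg\log n$. They obtain the rate $\varepsilon/\sqrt\beta$, up to a logarithm, when $n\varepsilon^{d+4}\gg\beta\log n$. Theorem 11 needs only $n\varepsilon^d\ge c\log n$, has no logarithmic loss, includes noise, and has matching lower bounds. The settings differ in two ways. Their rate holds simultaneously at all vertices, while ours holds at each vertex in expectation. Their labels lie in a subdomain, while those of Theorem 11 are spread over all of $\mathcal X$. Theorem 13 covers labels in a subdomain and decides the critical case. Dimension four is also critical in the upper bounds of Green et al. (2021) for explicitly penalized regression.

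In the second group, Bartlett et al. (2020) assume sub-Gaussian features with independent coordinates. Eigenvectors of a graph Laplacian need have neither property. Exact identities between interpolation and ridge regression are known when the sample is determinantal (Dereziński et al., 2020; Pilavcı et al., 2021). Our labels are independent.

In the third group, the continuum results are limit theorems for diffusions among shrinking obstacles, and Pemantle and Volkov (1997) ask whether a chain is trapped almost surely. Theorems 1 and 2 are non-asymptotic, hold for every finite irreducible chain, and give a condition that is both necessary and sufficient.

## 10 Conclusions

Random hard constraints act on a graph like a ridge penalty whose leverages are the labeling probabilities. This smoother determines the order of the risk of label propagation on every graph, and approximates the predictor whenever the noise is damped.

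Our criterion concerns the worst vertex, so a few badly placed vertices can make $\eta$ large. A sharp analogue for the risk averaged over the vertices of an arbitrary graph remains open. So does the leading constant in the variance.

## Appendix A. The mean of the predictor

**Proof of Lemma 9.** Fix $x$, and note that $\ell\le2$. Define two functions of the path:
$$Z_y=\prod_{t<T_y}(1-\kappa_{X_t}),\qquad W_y=\prod_{z\in U_y}(1-\beta_z).$$
These are the conditional probabilities of $\{T_y\le\tau\}$ and $\{T_y\le T\}$. Hence $q(x,y)=\mathbb EZ_y$ and $\mathbb EH(x,y)=\beta_y\mathbb EW_y$. We compare $Z$ and $W$ in the positive semidefinite form
$$\langle F,G\rangle=\mathbb E\sum_y\beta_y(2-\beta_y)F_yG_y .$$

*Step 1: $\langle W,W\rangle\le1$.* Each summand equals $W_y^2-((1-\beta_y)W_y)^2$. The sum telescopes when the vertices are listed in order of first visit.

*Step 2: $\langle Z,Z\rangle\le1+5\delta$.* Let $\tau,\tau'$ be killing times on the same path, generated by independent coins. By (3),
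$$\mathbb E\sum_y\beta_yZ_y^2\le\ell-\sum_y\beta_y\mathbb P(\tau'<T_y\le\tau).$$
Since $\beta_y\ge K(y,y)$, the subtracted sum is at least
$$\mathbb P(X_\tau\notin U(\tau'))=\mathbb P(\tau>\tau')-\mathbb P(\tau>\tau',\,X_\tau\in U(\tau')).$$
By symmetry, $\mathbb P(\tau>\tau')=(1-\mathbb P(\tau=\tau'))/2$.

To bound the last probability, condition on $\tau'$, on the path up to $\tau'$, and on $\tau\ge\tau'$. Write $z=X_{\tau'}$. By (3)–(5), the conditional probability is
$$K(z,z)-\kappa_z+\sum_{y\in U(\tau')\setminus\{z\}}K(z,y)\le\sqrt\eta+\sqrt{\eta\,\beta(U(\tau'))}.$$
The right side has mean at most $(1+\sqrt\ell)\sqrt\eta$.

A tie at $y$ requires both clocks to survive until $T_y$, the first to kill at $y$, and the second to kill at the same step. Therefore
$$\mathbb P(\tau=\tau')\le\mathbb E\sum_yZ_y^2K(y,y)\kappa_y\le\mathbb E\sum_y\beta_y^2Z_y^2 .$$
Combining these bounds gives $\langle Z,Z\rangle\le2\ell-1+2(1+\sqrt\ell)\sqrt\eta\le1+5\delta$.

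*Step 3: $\langle Z,W\rangle\ge1-2\delta$.* By (3) and the Markov property at time $T+1$,
$$\mathbb E\sum_y\beta_yZ_yW_y\ge1-\sum_y\beta_y\mathbb P(T<T_y\le\tau)\ge1-\ell\,\mathbb P(T<\tau)\ge1-\delta-\mathbb P(T<\tau).$$
By (5) and *MatchLev*$(\ell)$, we have $\kappa_y\ge\beta_y-\delta$. Since $\sum_y\beta_yW_y\le1$,
$$\mathbb P(T<\tau)=\mathbb E\sum_y\beta_yW_yZ_y(1-\kappa_y)\le\mathbb E\sum_y\beta_y(1-\beta_y)W_yZ_y+\delta .$$
Substituting this proves the claim.

*Step 4.* The three steps give
$$\mathbb E\sum_y\beta_y(Z_y-W_y)^2\le\langle Z-W,Z-W\rangle\le9\delta .$$
Let $s=\log(1/\delta)$. The vertices $y$ with $\beta(U_y)\le s$ have total weight at most $s+1/2$. Over the remaining vertices, $\sum\beta_yW_y\le e^{-s}$. By Cauchy–Schwarz,
$$\mathbb E\sum_y\beta_y(W_y-Z_y)_+\le3\sqrt{\delta(s+1/2)}+\delta .$$
By (3) and (5),
$$\mathbb E\sum_y\beta_y(Z_y-W_y)\le\ell-1+\mathbb P(S=\emptyset)\le\ell-1+4\eta\le4\delta .$$
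To finish, use $|Z_y-W_y|=2(W_y-Z_y)_++(Z_y-W_y)$ and $\sum_y|\beta_yq(x,y)-K(x,y)|\le\ell-1$. ∎

## Appendix B. Random walk estimates

The arguments adapt the methods of Nash (1958) and Carne (1985), with constants that do not depend on the degree $k$.

**Proof of Lemma 10.** *Cells.* Divide each of the cubes that parametrize $\mathcal X$ into $N^d$ equal subcubes, and call their images *cells*. Choose $N\asymp1/\varepsilon$ so that cells have diameter at most $\varepsilon/2$. Every cell has $\mu$-measure $\asymp\varepsilon^d$. By Chernoff's inequality and a union bound, every cell contains $\asymp k$ vertices with probability at least $1-n^{-2}$, provided $c$ is large. Work on this event.

Distinct vertices in the same cell or in touching cells have edge weight at least $1$. A ball of radius $r\ge\varepsilon$ meets $\lesssim(r/\varepsilon)^d$ cells. Since $\mathcal X$ is connected, these facts give connectivity and the bounds on degrees and balls. They also give $P(x,y)\lesssim1/k$ for all $x,y$. If $x,y$ lie in the same or touching cells, they have $\gtrsim k$ common neighbors joined to both with weight at least $1$, so $P^2(x,y)\gtrsim1/k$.

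*Upper bound.* Use $\ell^p$ norms with respect to the reversible measure $\pi_x=\deg(x)/k\asymp1$, and put
$$\mathcal D(u)=\|u\|_2^2-\|Pu\|_2^2=\frac12\sum_{x,y}\pi_xP^2(x,y)(u(x)-u(y))^2 .$$
Let $u_a$ be the mean of $u$ over the vertices of cell $a$, and let $a\sim a'$ denote neighbors in the same grid. The lower bound on $P^2$ and Jensen's inequality give
$$\sum_a\sum_{x\in a}(u(x)-u_a)^2+k\sum_{a\sim a'}(u_a-u_{a'})^2\lesssim\mathcal D(u).$$
For an integer $1\le r\le N$, split each grid into boxes with side lengths between $r$ and $2r$. On each box, the lattice Poincaré inequality gives
$$\sum_au_a^2\lesssim r^2\sum_{a\sim a'}(u_a-u_{a'})^2+r^{-d}\Big(\sum_a|u_a|\Big)^2 .$$
Multiply by $k$ and sum over the boxes. For a constant $C\ge1$ we obtain
$$\|u\|_2^2\le Cr^2\mathcal D(u)+s_r\|u\|_1^2,\qquad s_r=\frac C{kr^d}.$$

Apply this to $u^y_t=P^t(\cdot,y)/\pi_y$, which has $\|u^y_t\|_1=1$. The sequence $a_t=\|u^y_t\|_2^2$ is nonincreasing and satisfies
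$$a_{t+1}-s_r\le\Big(1-\frac1{Cr^2}\Big)(a_t-s_r).$$
For large $C$ we have $a_1\le2s_1$. If $a_t\le2s_{r/2}=2^{d+1}s_r$, then $O(r^2)$ further steps bring the sequence below $2s_r$. Taking $r=2,4,\dots$ up to $N$ gives $a_t\lesssim1/v(t)$. Finally, reversibility and Cauchy–Schwarz give $P^{s+t}(x,y)\le\pi_y\|u^x_s\|_2\|u^y_t\|_2$. Taking $|s-t|\le1$ proves the upper bound.

*Displacement.* If two sets $F,G$ are at graph distance at least $s$, then
$$\sum_{y\in F,\,z\in G}\pi_yP^t(y,z)\le2\sqrt{\pi(F)\pi(G)}\,e^{-s^2/(2t)}.\tag{8}$$
This is Carne's inequality. It holds because $P^t$ is the average of the Chebyshev polynomials of $P$ of degree $|\Sigma_t|$, where $\Sigma_t$ is a sum of $t$ random signs. These operators have norm at most $1$, and those of degree below $s$ contribute nothing.

Let $r=\varepsilon\sqrt t\le1$. For $j\ge0$ put
$$F_j=\{y:|y-x|\le5jr/6\},\qquad G_j=\{y:jr\le|y-x|<(j+1)r\}.$$
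Steps have length at most $2\varepsilon$, so these sets are at graph distance at least $j\sqrt t/12$. Each has $\lesssim(j+1)^dv(t)$ vertices. The upper bound on $P^t$ and (8) give
$$\mathbb P_x(X_t\in F_j,\,X_{2t}\in G_j)\lesssim(j+1)^de^{-j^2/288}.$$
If $X_{2t}\in G_j$ and $X_t\notin F_j$, then $|X_{2t}-x|\le\frac65|X_t-x|+r$. Hence $\Theta(t)=\max_x\mathbb E_x|X_t-x|$ satisfies
$$\Theta(2t)\le\tfrac65\Theta(t)+O(\varepsilon\sqrt t).$$
This also holds when $\varepsilon\sqrt t>1$, since $\Theta\le1$. As $\Theta(1)\le2\varepsilon$ and $6/5<\sqrt2$, induction gives $\Theta(t)\lesssim\varepsilon\sqrt t$ for powers of two. Subadditivity of $\Theta$ and binary expansion extend the bound to all $t$.

*Lower bound.* By Markov's inequality, at least half the mass of $P^t(x,\cdot)$ lies in a ball of radius $O(\varepsilon\sqrt t)$. That ball contains $\lesssim v(t)$ vertices. By reversibility and Cauchy–Schwarz, $P^{2t}(x,x)\asymp\sum_yP^t(x,y)^2\gtrsim1/v(t)$. ∎

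## Appendix C. The critical labeling rate

**Proof of Theorem 13.** Almost surely, for all large $n$, the conclusions of Lemma 10 hold, $m>1$, and $\max_x\beta_x\le1/2$.

*The ridge objective.* Take $\kappa_x=s_n\beta_x$, where $s_n\to s\in[1/2,1]$. Then $\lambda_x=\kappa_x\deg(x)/(1-\kappa_x)$. We have
$$\deg(x)+\varphi(0)=n\int\varphi(|x-\Pi_nz|/\varepsilon)\,d\mu(z).$$
The monotone function $\varphi$ is continuous almost everywhere. Hence (G1) and a change of variables give $\deg(\Pi_nz)/k\to c_\varphi g(z)$ for almost every $z$. It follows that
$$a_n(z):=\frac{\lambda_{\Pi_nz}}{n\varepsilon^{d+2}}\longrightarrow s\,c_\varphi\,\alpha(z)g(z)$$
boundedly and almost everywhere. Dividing the objective minimized by $Kf$ by $n^2\varepsilon^{d+2}$ gives
$$J_n(u)=\tfrac12\mathcal E_n(u)+\int a_n\,\big((u-f)\circ\Pi_n\big)^2\,d\mu .$$
Whenever $u_n\to u$, the second term converges to $s\,c_\varphi\int\alpha(u-f)^2g^2$.

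*A spectral gap.* First take $s_n=1/2$. We claim that $L+\Lambda\succeq c_1\varepsilon^2(D+\Lambda)$ for some $c_1>0$ and all large $n$. Otherwise, along a subsequence, there are $u_n$ with $\|u_n\circ\Pi_n\|_{L^2(\mu)}=1$ for which the objective $J_n(u_n)$, formed with $f=0$, tends to zero. By (G2), a further subsequence converges to a nonzero constant $u$ with $\int\alpha u^2g^2=0$. This contradicts $\int\alpha>0$.

The matrix $Q=\operatorname{diag}(1-\kappa_x)P$ is nonnegative and self-adjoint with respect to $D+\Lambda$. It satisfies $I-Q=(D+\Lambda)^{-1}(L+\Lambda)$. By the Perron–Frobenius theorem, its norm is at most $1-c_1\varepsilon^2$.

Let $t_0=\lceil\varepsilon^{-2}\rceil$. Lemma 10 gives $Q^t(x,y)\le P^t(x,y)\lesssim1/v(t)$. In particular, the rows and columns of $Q^{t_0}$ have Euclidean norm $\lesssim n^{-1/2}$. Since the diagonal entries of $D+\Lambda$ are comparable, $Q^t(x,y)\lesssim n^{-1}(1-c_1\varepsilon^2)^{t-2t_0}$ for $t\ge2t_0$. Summing the two bounds gives
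$$e_n:=\max_{x,y}\sum_{t\ge1}Q^t(x,y)=O\Big(\frac{\log n}k+\frac1{n\varepsilon^2}\Big)\longrightarrow0 .$$

*Conclusion.* Now take $s_n=1/(1+e_n)\to1$. For large $n$ this only decreases the entries of $Q$. Since $K(x,x)=\kappa_x\sum_{t\ge0}Q^t(x,x)$, *MatchLev*$(1+e_n)$ holds. Also $q(x,y)\le e_n$ for $y\ne x$, so (3) gives $\eta\le(1+e_n)e_n\to0$.

Theorem 2 therefore applies with $\delta\to0$. In addition, $|Kf(x)-\bar f(x)|\le2\beta_x$, and the event $x\in S$ contributes at most $\beta_x(4+\sigma^2)$ to the mean squared difference. Thus
$$\max_x\mathbb E(\hat u(x)-Kf(x))^2\to0 .$$
Finally, $Kf$ minimizes $J_n$, is bounded by $1$, and satisfies $J_n(Kf)\le J_n(0)=O(1)$. By (G2) and the convergence of the fidelity term, $J_n$ $\Gamma$-converges to $J$, and every subsequence of $(Kf)$ has a limit point that minimizes $J$. Since $\Omega$ is connected and $\int\alpha>0$, the functional $J$ is strictly convex. Hence $Kf\to u_*$. ∎

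## References

P. L. Bartlett, P. M. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. *Proc. Natl. Acad. Sci.* 117, 2020.

P. L. Bartlett, A. Montanari and A. Rakhlin. Deep learning: a statistical viewpoint. *Acta Numerica* 30, 2021.

J. R. Baxter, R. V. Chacon and N. C. Jain. Weak limits of stopped diffusions. *Trans. Amer. Math. Soc.* 293, 1986.

M. Belkin, D. Hsu and P. P. Mitra. Overfitting or perfect fitting? Risk bounds for classification and regression rules that interpolate. arXiv:1806.05161, 2018.

J. Calder, D. Slepčev and M. Thorpe. Rates of convergence for Laplacian semi-supervised learning with low labeling rates. arXiv:2006.02765, 2020.

T. K. Carne. A transmutation formula for Markov chains. *Bull. Sci. Math.* 109, 1985.

D. Cioranescu and F. Murat. Un terme étrange venu d'ailleurs. *Collège de France Seminar*, Vol. II, 1982.

M. Dereziński, F. Liang and M. W. Mahoney. Exact expressions for double descent and implicit regularization via surrogate random design. *NeurIPS*, 2020.

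C. Du, Y. Zhao and F. Wang. On consistency of graph-based semi-supervised learning. arXiv:1703.06177, 2017.

N. García Trillos and D. Slepčev. A variational approach to the consistency of spectral clustering. *Appl. Comput. Harmon. Anal.* 45, 2018.

A. Green, S. Balakrishnan and R. J. Tibshirani. Minimax optimal regression over Sobolev spaces via Laplacian regularization on neighborhood graphs. *AISTATS*, 2021.

M. Kac. Probabilistic methods in some problems of scattering theory. *Rocky Mountain J. Math.* 4, 1974.

B. Nadler, N. Srebro and X. Zhou. Semi-supervised learning with the graph Laplacian: the limit of infinite unlabelled data. *NIPS*, 2009.

J. Nash. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80, 1958.

R. Pemantle and S. Volkov. Markov chains in a field of traps. arXiv:math/9701223, 1997.

Y. Y. Pilavcı, P.-O. Amblard, S. Barthelmé and N. Tremblay. Graph Tikhonov regularization and interpolation via random spanning forests. *IEEE Trans. Signal Inf. Process. Netw.* 7, 2021.

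P. Soven. Coherent-potential model of substitutional disordered alloys. *Phys. Rev.* 156, 1967.

C. J. Stone. Optimal rates of convergence for nonparametric estimators. *Ann. Statist.* 8, 1980.

X. Zhu, Z. Ghahramani and J. Lafferty. Semi-supervised learning using Gaussian fields and harmonic functions. *ICML*, 2003.
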